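\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Radial solutions of weighted Hamiltonian systems]{Radial solutions of weighted Hamiltonian elliptic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De N\'apoli, Drelichman and Dur\'an that a Hamiltonian elliptic system in $\R^n$ with power weights has infinitely many radial solutions. The solutions are found by iterating the gradients of two norms. Apart from basic Fourier and Hilbert space theory, the only result used without proof is the Borsuk--Ulam theorem.
\end{abstract}

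\maketitle

\section{Introduction}

This note concerns radially symmetric solutions in $\R^n$ of the system
\begin{equation}\label{system}
\left\{
\begin{array}{rcl}
-\Delta u+u&=&|x|^a|v|^{p-2}v,\\
-\Delta v+v&=&|x|^b|u|^{q-2}u.
\end{array}
\right.
\end{equation}
Its purpose is to give a simple proof of the following result of P.~L. De N\'apoli, I. Drelichman and R.~G. Dur\'an \cite[Theorem 1.1]{DDD}.

\begin{thm}\label{main}
Let $p,q>2$, and suppose that
\begin{equation}\label{weights}
0<a<\frac{(n-1)(p-2)}{2},\qquad 0<b<\frac{(n-1)(q-2)}{2}
\end{equation}
and
\begin{equation}\label{subcritical}
\frac{n+a}{p}+\frac{n+b}{q}>n-2.
\end{equation}
Then \eqref{system} has infinitely many radial weak solutions. In fact, for every pair $(s,t)$ with
\begin{equation}\label{st}
s+t=2,\qquad s>s_0:=\frac n2-\frac{n+b}{q},\qquad t>t_0:=\frac n2-\frac{n+a}{p},
\end{equation}
there is a sequence of radial $(s,t)$-weak solutions (Definition \ref{weak}) whose energies tend to $+\infty$.
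\end{thm}

Condition \eqref{weights} implies $n\ge2$ and $s_0,t_0>0$. Condition \eqref{subcritical} says that $s_0+t_0<2$, so pairs satisfying \eqref{st} exist. They include all the pairs used in \cite{DDD}, where $s,t<n/2$ is also required. The statement in \cite{DDD} has two further hypotheses, which hold automatically. One is $1/p+1/q<1$. The other is that $q<2(n+b)/(n-4)$ and $p<2(n+a)/(n-4)$ when $n\ge5$, and this amounts to $s_0,t_0<2$.

\medskip

We first recall where the theorem comes from. For the H\'enon equation in a ball, W.-M. Ni \cite{Ni} showed that a weight $|x|^a$ enlarges the range of exponents for which radial solutions exist. Fractional Sobolev spaces were brought to Hamiltonian systems in \cite{dFF} and \cite{HV}. T. Bartsch and D.~G. de Figueiredo \cite{BdF} found infinitely many radial solutions of \eqref{system} for $a=b=0$, and D.~G. de Figueiredo, I. Peral and J. Rossi \cite{dFPR} treated weighted systems in bounded domains.

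The proof in \cite{DDD} has two parts. The first is a compact weighted imbedding, deduced from De Carli's $L^p$--$L^q$ estimates for the Hankel transform and from a compactness theorem of P.-L. Lions \cite{Lions}. Later proofs of the imbedding use weighted inequalities for fractional integrals or convolutions of radial functions \cite{DDD2,DD}. The second part verifies the hypotheses of the fountain theorem of \cite{BdF} for strongly indefinite functionals. The indefiniteness of such problems can be removed by duality or by reduction to one equation (see the survey \cite{BST}). Multiplicity then usually comes from a symmetric minimax theorem, which needs a Palais--Smale condition and a deformation lemma in addition to the Borsuk--Ulam theorem.

\medskip

We replace both parts by direct arguments. In Section \ref{sec-imbedding} the imbedding and its compactness are obtained together, by applying the radial inequality of W. Strauss \cite{St} to dyadic frequency blocks and summing a geometric series. Frequency decompositions are well known in this subject. Y. Cho and T. Ozawa \cite{CO} proved a Besov space form of Strauss' inequality, and a route to weighted imbeddings through inequalities for band-limited functions is pointed out in \cite[Section 6]{DD}.

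In Section \ref{sec-abstract} critical points are produced by applying alternately the gradients of two norms. A one-line inequality makes this iteration monotone, and every orbit leads to a solution. The Borsuk--Ulam theorem provides orbits for which that solution has large energy. No minimax theorem, deformation or Palais--Smale condition is needed. The iteration is a form of the nonlinear power method of D.~W. Boyd \cite{Boyd}; see \cite[Section 3.6.2]{Z} for a recent account. The idea of combining such an iteration with Borsuk's theorem is taken from the work of A.~P. Buslaev and V.~M. Tikhomirov \cite{BT} on widths of Sobolev classes on an interval (see also \cite{EL,V}). Our contribution is to fit this idea to \eqref{system}, in a form that uses only compactness and requires no counting of zeros. Theorem \ref{main} follows in Section \ref{sec-proof} by a linear change of variables.

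The method exploits the fact that the nonlinearities in \eqref{system} are pure powers. We make no claim about more general Hamiltonians.

\section{A weighted imbedding theorem for radial functions}\label{sec-imbedding}

All function spaces consist of real-valued functions. Let $A^s=(I-\Delta)^{s/2}$ be the Fourier multiplier with symbol $(1+|\omega|^2)^{s/2}$. We give $H^s(\R^n)$ the norm $\|u\|_{H^s}=\|A^su\|_{L^2}$. Thus $A^s$ maps the subspace $H^s_{rad}$ of radial functions isometrically onto $L^2_{rad}$. We write $L^q_c$ for $L^q(\R^n,|x|^c\,dx)$.

\begin{thm}\label{imbedding}
Let $q>2$, $0\le c<\frac{(n-1)(q-2)}{2}$ and $s>\sigma:=\frac n2-\frac{n+c}{q}$. Then $H^s_{rad}$ is compactly imbedded in $L^q_c$.
\end{thm}

\begin{proof}
Put $\eta=\frac{(n-1)(q-2)}2-c>0$, and note that $q\sigma=\frac{n(q-2)}2-c>0$. For $j\ge0$, let $P_j$ be the Fourier multiplier whose symbol is the indicator function of
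\[
\{\omega: 2^j\le(1+|\omega|^2)^{1/2}<2^{j+1}\}.
\]
If $u\in H^s_{rad}$, then $u=\sum_jP_ju$ in $L^2$ and $\|P_ju\|_{L^2}\le2^{-js}\|u\|_{H^s}$.

Set $w=P_ju$ and $R=2^{j+1}$. Below, $C$ depends only on $n,q,c$. Since $\hat w\in L^2$ is supported in $\{|\omega|\le R\}$, the radial function $w(x)=w_0(|x|)$ is smooth and tends to zero at infinity. Fourier inversion and the Cauchy--Schwarz inequality give
\[
|w(x)|\le CR^{n/2}\|w\|_{L^2}.
\]
Also $\|\nabla w\|_{L^2}\le R\|w\|_{L^2}$ by Plancherel's theorem, so for $r>0$
\[
r^{n-1}w_0(r)^2\le2\int_r^\infty|w_0(\tau)w_0'(\tau)|\,\tau^{n-1}\,d\tau
\le C\|w\|_{L^2}\|\nabla w\|_{L^2}\le CR\|w\|_{L^2}^2.
\]
Using the first bound for $R|x|\le1$ and the second for $R|x|>1$, we get
\begin{equation}\label{pointwise}
|w(x)|\le CR^{n/2}(1+R|x|)^{-(n-1)/2}\|w\|_{L^2}.
\end{equation}
As $|x|^c\le R^{-c}(1+R|x|)^c$, it follows that for every $\rho\ge0$
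\begin{equation}\label{tail}
\begin{aligned}
\int_{|x|\ge\rho}|x|^c|w|^q\,dx
&\le\|w\|_{L^2}^2\sup_{|x|\ge\rho}|x|^c|w(x)|^{q-2}\\
&\le CR^{q\sigma}(1+R\rho)^{-\eta}\|w\|_{L^2}^q.
\end{aligned}
\end{equation}

With $\rho=0$, this shows that $P_j:H^s_{rad}\to L^q_c$ has norm at most $C2^{-j(s-\sigma)}$. Hence $\sum_jP_j$ converges in operator norm. Its sum is the inclusion map, because a subsequence of the partial sums of $\sum_jP_ju$ converges to $u$ almost everywhere.

It therefore suffices to show that each $P_j$ is compact. Let $u_k\rightharpoonup0$ in $H^s_{rad}$. By \eqref{pointwise}, $u\mapsto P_ju(x)$ is a linear functional with norm bounded independently of $x$. So the functions $P_ju_k$ are uniformly bounded and tend to zero pointwise. By dominated convergence, the integral of $|x|^c|P_ju_k|^q$ over any ball $\{|x|<\rho\}$ tends to zero. By \eqref{tail}, the integral over the complement is small for large $\rho$, uniformly in $k$. Thus $P_ju_k\to0$ in $L^q_c$.
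\end{proof}

\section{An abstract critical point theorem for two norms}\label{sec-abstract}

In this section $X$ is an infinite-dimensional real Hilbert space, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$.

\begin{defn}
A norm $M$ on $X$ is \emph{admissible} if it is of class $C^1$ on $X\setminus\{0\}$, and $M(h_k)\to0$ whenever $h_k\rightharpoonup0$ in $X$.
\end{defn}

\begin{thm}\label{abstract-thm}
Let $M,N$ be admissible norms on $X$, and let $p,q>1$ satisfy $\delta:=1-\frac1p-\frac1q>0$. Then the functional
\[
J(f,g)=\ip fg-\frac1qM(f)^q-\frac1pN(g)^p
\]
on $X\times X$ has a sequence of critical values tending to $+\infty$.
\end{thm}

We use the Borsuk--Ulam theorem \cite{Borsuk} in the following form: \emph{every odd continuous map from the unit sphere of $\R^{m+1}$ to $\R^m$ has a zero.}

Admissible norms are continuous at $0$, so there is $K>0$ with $M(h),N(h)\le K\|h\|$ for all $h$. Next, for $f\ne0$,
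\begin{equation}\label{gradient}
g=\nabla M(f)\quad\Longleftrightarrow\quad
\ip gf=M(f)\ \text{ and }\ |\ip gh|\le M(h)\ \text{ for all }h\in X.
\end{equation}
The forward implication follows by differentiating $M(\tau f)=\tau M(f)$ at $\tau=1$, and from $|M(f+\tau h)-M(f)|\le|\tau|M(h)$. Conversely, the conditions on the right imply that $M-\ip g\cdot$ has a minimum at $f$, so its gradient vanishes there.

By \eqref{gradient}, with $h=g$ for the upper bound, $0<\|\nabla M(f)\|\le K$. Moreover, $\nabla M$ is odd and $\nabla M(\tau f)=\nabla M(f)$ for $\tau>0$. All of this holds for $N$ too. In particular,
\[
T=\nabla N\circ\nabla M
\]
is an odd continuous map of $X\setminus\{0\}$ into itself, and $\|Tf\|\le K$.

\begin{lemma}\label{orbit}
For every $f_0\ne0$, the sequence $(M(T^kf_0))_{k\ge1}$ is nondecreasing and has a limit $\lambda\in(0,\infty)$. Furthermore, there are $f,g\in X$ such that
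\begin{equation}\label{pair}
M(f)=N(g)=\ip fg=\lambda,\qquad g=\nabla M(f),\qquad f=\nabla N(g).
\end{equation}
\end{lemma}

\begin{proof}
Put $f_k=T^kf_0$ and $g_k=\nabla M(f_k)$, so that $f_{k+1}=\nabla N(g_k)$. For $k\ge1$, \eqref{gradient} gives
\begin{equation}\label{dominated}
|\ip{g_k}h|\le M(h),\qquad|\ip{f_k}h|\le N(h)\qquad\text{for all }h\in X,
\end{equation}
and therefore
\[
M(f_k)=\ip{f_k}{g_k}\le N(g_k)=\ip{f_{k+1}}{g_k}\le M(f_{k+1})\le K^2.
\]
So $M(f_k)$ and $N(g_k)$ are nondecreasing, with a common limit $\lambda\ge M(f_1)>0$.

Since $\|f_k\|,\|g_k\|\le K$, we have $f_k\rightharpoonup f$ and $g_k\rightharpoonup g$ along a subsequence. Along it $M(f_k-f)\to0$ and $N(g_k-g)\to0$, whence $M(f)=N(g)=\lambda$. In particular $f,g\ne0$. Also $|\ip{g_k}{f_k-f}|\le M(f_k-f)\to0$, so
\[
\ip gf=\lim\ip{g_k}f=\lim\ip{g_k}{f_k}=\lambda.
\]
Finally, the inequalities \eqref{dominated} pass to the weak limits $g$ and $f$. Hence \eqref{gradient} yields $g=\nabla M(f)$ and $f=\nabla N(g)$.
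\end{proof}

\begin{lemma}\label{small}
For every $\varepsilon>0$ there is $f_0\ne0$ such that $M(T^kf_0)\le\varepsilon$ for all $k\ge1$.
\end{lemma}

\begin{proof}
There is a finite-dimensional subspace $F\subset X$ such that
\begin{equation}\label{perp}
M(h)\le\frac\varepsilon K\|h\|\qquad\text{for all }h\perp F.
\end{equation}
Otherwise we could choose inductively an orthonormal sequence $(e_j)$ with $M(e_j)>\varepsilon/K$, which is impossible because $e_j\rightharpoonup0$.

Let $S$ be the unit sphere of any subspace of dimension $\dim F+1$, and put
\[
S_k=\{h\in S: M(T^kh)\le\varepsilon\},\qquad k\ge1.
\]
These sets are compact, and $S_{k+1}\subset S_k$ by Lemma \ref{orbit}. Let $\pi$ be the orthogonal projection onto $F$. The map $\pi\circ T^k:S\to F$ is odd and continuous, so by the Borsuk--Ulam theorem it vanishes at some $h\in S$. Then $T^kh\perp F$ and $\|T^kh\|\le K$, so $h\in S_k$ by \eqref{perp}. Thus the nested compact sets $S_k$ are nonempty, and they have a common point $f_0$.
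\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract-thm}]
Given $\varepsilon>0$, the two lemmas provide $f,g$ satisfying \eqref{pair} with $0<\lambda\le\varepsilon$. Set
\[
\mu=\lambda^{-1/\delta},\qquad\tilde f=\mu^{1-1/p}f,\qquad\tilde g=\mu^{1-1/q}g.
\]
Since $\lambda=\mu^{1/p+1/q-1}$, we have $M(\tilde f)=\mu^{1/q}$, $N(\tilde g)=\mu^{1/p}$ and $\ip{\tilde f}{\tilde g}=\mu$. The partial gradients of $J$ at $(\tilde f,\tilde g)$ are
\begin{align*}
\tilde g-M(\tilde f)^{q-1}\nabla M(\tilde f)&=\tilde g-\mu^{1-1/q}g=0,\\
\tilde f-N(\tilde g)^{p-1}\nabla N(\tilde g)&=\tilde f-\mu^{1-1/p}f=0.
\end{align*}
Hence $J(\tilde f,\tilde g)=\delta\mu\ge\delta\varepsilon^{-1/\delta}$ is a critical value. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{The functional setting}

Fix $s,t$ as in \eqref{st}. By \eqref{weights} and Theorem \ref{imbedding}, the imbeddings
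\begin{equation}\label{imbeddings}
H^s_{rad}\subset L^q_b,\qquad H^t_{rad}\subset L^p_a
\end{equation}
are compact. The energy of \eqref{system} is defined on $E=H^s_{rad}\times H^t_{rad}$ by
\[
\Phi(u,v)=\int_{\R^n}A^su\,A^tv\,dx-\frac1q\int_{\R^n}|x|^b|u|^q\,dx-\frac1p\int_{\R^n}|x|^a|v|^p\,dx.
\]
Recall that $u\mapsto\frac1q\|u\|_{L^q_b}^q$ is of class $C^1$ on $L^q_b$. Its G\^ateaux derivative is $\varphi\mapsto\int|x|^b|u|^{q-2}u\varphi\,dx$ by dominated convergence. This depends continuously on $u$, by H\"older's inequality and the bound
\[
\bigl||y|^{q-2}y-|z|^{q-2}z\bigr|\le(q-1)(|y|+|z|)^{q-2}|y-z|,\qquad y,z\in\R.
\]
The same holds in $L^p_a$, so $\Phi\in C^1(E,\R)$. We use the notion of solution of \cite{DDD}.

\begin{defn}\label{weak}
A radial \emph{$(s,t)$-weak solution} of \eqref{system} is a critical point of $\Phi$ in $E$.
\end{defn}

\begin{rem}
Such a pair solves \eqref{system} in the sense of distributions in $\R^n$. Indeed, as $s+t=2$, the equation $\Phi'(u,v)(0,\psi)=0$ reads
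\[
\int u\,(-\Delta\psi+\psi)\,dx=\int|x|^a|v|^{p-2}v\,\psi\,dx
\]
for radial $\psi\in C_c^\infty(\R^n)$. For a general test function, neither side changes when $\psi$ is replaced by its average over $O(n)$. The second equation is handled in the same way.
\end{rem}

\subsection{The two norms}

\begin{proof}[Proof of Theorem \ref{main}]
On $X=L^2_{rad}$ define
\[
M(f)=\|A^{-s}f\|_{L^q_b},\qquad N(g)=\|A^{-t}g\|_{L^p_a}.
\]
The linear maps $A^{-s}:X\to L^q_b$ and $A^{-t}:X\to L^p_a$ are injective, and they are compact by \eqref{imbeddings}. So $M$ and $N$ are norms that tend to zero along weakly null sequences. They are $C^1$ away from the origin because $M^q$ and $N^p$ are $C^1$. Thus they are admissible.

The map $(u,v)\mapsto(A^su,A^tv)$ is an isomorphism of $E$ onto $X\times X$, and
\[
\Phi(u,v)=J(A^su,A^tv).
\]
Since $p,q>2$, Theorem \ref{abstract-thm} applies and gives critical points $(u_k,v_k)\in E$ of $\Phi$ with $\Phi(u_k,v_k)\to+\infty$. In particular, infinitely many of them are distinct.
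\end{proof}

\end{document}
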